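# The length of the log log jam in many-mode Gaussian state tomography

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen, Gong, Ye and Zhang proved that Gaussian measurements need $\Omega(\log\log E)$ copies to learn a bosonic Gaussian state of energy $E$. On $n$ modes, the best protocols pay an energy term of roughly $n\log\log E$, and they asked whether the factor $n$ is necessary. We prove that it is, and we find the exact coefficient. For adaptive Gaussian measurements, possibly entangled across copies, we show:

- The sample complexity is $\Theta(n\log\log E+n^2/\epsilon^2)$ for pure states and $\Theta(n\log\log E+n^3/\epsilon^2)$ for general states.
- For fixed $n$ and $\epsilon$ it equals $\gamma\log_2\log_2E+O(1)$. Here $\gamma=(n+1)/2$ for centered pure states, $(n+3)/2$ for pure states, $2n-1$ for centered states, and $2n$ for all states.
- Single-copy measurements attain all four coefficients.

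## 1 Introduction

A classical Gaussian distribution can be learned from a number of samples that does not depend on its covariance. For bosonic Gaussian states this fails if the measurements are also Gaussian. Such a measurement adds noise obeying the uncertainty principle, and the noise hides the squeezed quadratures unless it is already aligned with them.

Bittel, Mele, Eisert and Mele [BMEM25] align the noise adaptively. They learn an $n$-mode state of energy at most $E$ to trace distance $\epsilon$ from
$$O\big(n^3/\epsilon^2+(n+\log\log\log E)\log\log E\big)$$
copies. Chen, Gong, Ye and Zhang [CGYZ26] proved that $\Omega(\log\log E+1/\epsilon^2)$ copies are necessary. Their hard states have one mode, and they left open whether the $n\log\log E$ term is needed. The answer does not follow by taking products. Each copy contains all $n$ modes, so $n$ independent single-mode instances can be solved in parallel. This leaves the question:

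> *How many copies does energy cost when there are $n$ modes?*

We answer it in the model of [CGYZ26]. In each round the learner applies a Gaussian measurement jointly to some fresh copies. Both the measurement and the number of copies may depend on earlier outcomes. Let $N_{\mathcal C}(n,E,\epsilon)$ be the least number of copies with which such a protocol learns every state of energy at most $E$ in a class $\mathcal C$, to trace distance $\epsilon$ and with probability $2/3$. We treat four classes. "Centered" means zero displacement.

| Class $\mathcal C$ of $n$-mode Gaussian states | $\gamma$ | $\chi$ |
|---|---|---|
| centered pure | $(n+1)/2$ | $n^2$ |
| pure | $(n+3)/2$ | $n^2$ |
| centered | $2n-1$ | $n^3$ |
| all | $2n$ | $n^3$ |

**General Gaussian measurements.** Our main result is the following lower bound.

**Theorem 1.1.** *There is an absolute constant $C$ such that, for each of the four classes and all $n\ge1$, $E\ge4n$ and $0<\epsilon\le1/3$,*
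$$N_{\mathcal C}(n,E,\epsilon)\ \ge\ \gamma\log_2\log_2E-Cn\log(2n).$$

This improves the energy term of [CGYZ26, Theorem 1.1] by a factor of order $n$ and settles their question.

**Single-copy measurements.** The coefficient $\gamma$ cannot be increased.

**Theorem 1.2.** *In the same range of parameters, there is a protocol with adaptive single-copy Gaussian measurements showing that*
$$N_{\mathcal C}(n,E,\epsilon)\ \le\ \gamma\log_2\log_2E+C\chi/\epsilon^2 .$$

The two bounds differ by an amount independent of $E$. In particular, entangling Gaussian measurements across copies saves only a bounded number of copies as $E\to\infty$. Theorem 1.2 also removes the $\log\log\log E$ term from the earlier upper bounds.

**The optimal rate.** Together with energy-independent lower bounds, the theorems determine the rate jointly in all three parameters.

**Corollary 1.3.** *There are absolute constants $C,\epsilon_0>0$ such that, for each of the four classes and all $n\ge1$, $E\ge Cn$ and $\epsilon\le\epsilon_0$,*
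$$N_{\mathcal C}(n,E,\epsilon)=\Theta\big(n\log\log E+\chi/\epsilon^2\big).$$

As in [CGYZ26], the energy term dominates only far beyond laboratory energies. The results concern what Gaussian measurements can do in principle.

### 1.1 Related work

**Adaptive Gaussian measurements.** Trace-distance guarantees for Gaussian state tomography begin with [MMB+25], and adaptive unsqueezing is due to [BMEM25]. Chen et al. [CMF+26] reduced $n^3$ to $n^2$ for pure states and proved that $n^3/\epsilon^2$ is necessary for mixed ones. Robust versions of unsqueezing appear in [ACC+26]. The closest work to ours is [CGYZ26]. To our knowledge, its $\Omega(\log\log E)$ bound was the best energy-dependent lower bound for fully adaptive protocols, for every $n$.

**Limited adaptivity.** For one mode, [CMF+26] treats nonadaptive protocols and [CGYZ26] gives a tradeoff between rounds and copies. Pan, Zhang, Chen and Preskill [PZCP26] determine the single-copy nonadaptive rates on many modes. Some of their instances hide a squeezed quadrature using thermal modes, as our mixed instances do. Their bounds do not apply to adaptive protocols.

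**Non-Gaussian measurements.** With arbitrary collective measurements, $\Theta(n^2/\epsilon^2)$ copies suffice at any energy. This was shown for pure states in [CGYZ26] and for all states in [CFG+26]. Rubin [Rub26] gives energy-independent protocols that use single copies for centered pure states and blocks of $O(n)$ copies in general. Theorems 1.1 and 1.2 quantify the energy cost that these measurements avoid.

## 2 Overview of techniques

We describe the ideas for centered pure states.

### 2.1 Where the coefficient comes from

Consider the state whose Wigner function is the law of $(q,Zq+\xi)$. Here $q,\xi\sim\mathcal N(0,I_n)$ are independent and $Z$ is an unknown symmetric matrix. Suppose $Z$ is known to accuracy $R$. Initially $R=E^{\Theta(1)}$, and tomography requires $R=O(1)$.

Measuring $q$ to accuracy $s$ adds noise $1/s$ to the momentum. We then learn the product of $Z$ with the observed position up to error $Rs+1/s$, which is at best of order $\sqrt R$. So $n$ copies reduce $R$ to $\sqrt R$.

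Symmetry allows more. Once $Zq_1,\dots,Zq_{t-1}$ are known to accuracy $\sqrt R$, copy $t$ can be measured more finely along $q_1,\dots,q_{t-1}$. This gives $q_s^\top Zq_t$ to accuracy $R^{1/4}$ for every $s<t$. After $n+1$ copies we have $\binom{n+1}{2}$ such numbers, and they determine $Z$. Thus $n+1$ copies buy two square roots, which gives $\gamma=(n+1)/2$.

### 2.2 Moving the state without changing the outcomes

The Fisher information recursion of [CGYZ26] allows one square root per copy. We must instead show that a whole window of $n+1$ adaptively measured copies buys at most two.

We attach to each measurement a positive semidefinite *sensitivity matrix* $\Psi$, which controls how its outcome responds to changes in $Z$. This matrix is the gradient in $Z$ of a bounded function. Hence $w^\top\Psi w$ is small on average whenever $Z$ can be moved far in the direction $ww^\top$ without the learner noticing. This use of integration by parts is the mechanism of Wegner's estimate for random operators [Weg81].

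The directions come from leaving one copy out. Let $w_j$ be orthogonal to all the hidden positions $q_1,\dots,q_n$ except $q_j$. Only copy $j$ feels a motion along $w_jw_j^\top$. Its measurement was chosen with no information about this motion, so it has sensitivity about $1/R$ along $w_j$. We can therefore move $Z$ by about $\sqrt R$ unnoticed, and every measurement in the window has sensitivity about $R^{-1/2}$ along $w_j$. The vectors $w_1,\dots,w_n$ form a basis, so this bounds all of $\Psi$.

### 2.3 From one window to many

We draw $Z$ as a sum of independent Gaussian matrices, each at roughly the fourth root of the previous scale. A hybrid argument, in the spirit of round elimination [MNSW98], shows that each window uncovers at most one more summand. If there are too few windows, the last summand is never seen.

## 3 Outlook

Our results fix the energy cost of fully adaptive Gaussian measurements. We mention two directions they leave open.

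**Feedback within a copy.** In the model of [CGYZ26], and so here, each copy is used up in one round. One could instead measure a copy weakly or partially and choose the rest of the measurement from the result, as in adaptive phase estimation [WK98]. Our lower bound does not cover such protocols.

**Bounded adaptivity on many modes.** Our pure-state protocol changes its measurement after almost every copy. It would be interesting to know whether this is needed to attain $\gamma$, and to find the optimal rate for $n$ modes with a prescribed number of rounds.

## 4 Preliminaries

### 4.1 Notation

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\mathrm{Sym}_d$ for the real symmetric $d\times d$ matrices. The letter $C$ denotes an absolute constant that may change between occurrences. Failure probabilities $\delta$ lie in $(0,1/2]$.

We use two probabilistic facts. By [DMR18, Theorem 1.1],
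$$\mathrm{TV}\big(\mathcal N(\mu,\Sigma),\mathcal N(\mu,\Sigma')\big)\le\tfrac32\big\|\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}-I\big\|_F. \tag{1}$$
By [CW01], a nonzero polynomial $P$ of degree at most $p$ in independent standard Gaussians satisfies
$$\Pr\big[|P|\le t\,(\mathbb EP^2)^{1/2}\big]\le Cp\,t^{1/p}. \tag{2}$$

### 4.2 Gaussian states and measurements

See [Ser17] for background. We scale the quadratures so that the vacuum has Wigner function $\mathcal N(0,I)$. A Gaussian state has Wigner function $\mathcal N(\mu,V)$, where $V$ is *valid*, meaning $V+i\Omega\succeq0$ for the symplectic form $\Omega$. Its energy is $(\operatorname{tr}V+\|\mu\|^2)/4$. Our $V$ and $E$ agree with [CGYZ26], and our means and outcomes are $\sqrt2$ times theirs.

A Gaussian measurement on $k$ copies is specified by a valid $nk$-mode *seed* $W$. Its outcome is distributed as $k$ independent Wigner samples plus independent $\mathcal N(0,W)$ noise. A preceding Gaussian unitary can be absorbed into the seed and the classical post-processing. The cost of a protocol is the largest number of copies it uses on any run.

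We use the following standard facts.

- **(G1)** A valid $V$ satisfies $\Omega V^{-1}\Omega^\top\preceq V$. Hence $\|V^{-1}\|\le\|V\|\le4E$ for states of energy at most $E$.
- **(G2)** If $V=SDS^\top$ is a Williamson decomposition of a valid $V$, then $\operatorname{pur}(V):=SS^\top$ is a pure covariance matrix and $\operatorname{pur}(V)\preceq V$. It equals the matrix geometric mean $V\#(\Omega V^{-1}\Omega^\top)$; see, e.g., [PZCP26]. The geometric mean is monotone in both arguments and commutes with congruences [Bha07].
- **(G3)** The pure Gaussian Wigner functions are exactly the laws of $(q,\ Zq+p_0+\xi)$, where $q\sim\mathcal N(\bar q,A^{-1})$ and $\xi\sim\mathcal N(0,A)$ are independent, $A\succ0$, and $Z$ is symmetric.
- **(G4)** Two centered pure states have fidelity $F=2^n\det(V+V')^{-1/2}$ and trace distance $\sqrt{1-F}$.

### 4.3 Known bounds for Gaussian state tomography

**Theorem 4.1.** *Let $\lambda\ge16$ be known.*

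1. *([BMEM25, Theorem 14]) If $\|V^{-1}\|\le\lambda$, single-copy Gaussian measurements learn the state to trace distance $\epsilon$ with probability $0.9$ from $O(n^3/\epsilon^2+(n+\log\log\log\lambda)\log\log\lambda)$ copies.*
2. *([CMF+26, Theorem 5]) If the state is pure and $\|V\|\le\lambda$, the same holds with $n^2$ in place of $n^3$.*
3. *([CMF+26, Theorem 2]) For $\epsilon$ below an absolute constant, measurements whose POVM elements have nonnegative Wigner functions need $\Omega(n^3/\epsilon^2)$ copies, even for centered states with $\|V\|=O(1)$.*

Part 2 is stated in [CMF+26] with probability $2/3$. To reach $0.9$, repeat it a constant number of times at accuracy $\epsilon/3$, and output an estimate within $2\epsilon/3$ of more than half of the estimates. Part 3 covers adaptive Gaussian protocols, since these can be simulated from Wigner samples.

## 5 Controlling sensitivity over a window of copies

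### 5.1 Basic setup

One family handles all four classes. In the order of the table in Section 1, set
$$(d,r)=(n,0),\quad(n,1),\quad(1,2n-2),\quad(1,2n-1),$$
and let $m=d+2r$. In every case
$$m+1=2\gamma,\qquad n\le m\le4n .$$

A *label* is a random vector $u\in\mathbb R^r$. Its first $2(n-d)$ coordinates form a standard Gaussian vector $u^\circ$. For the two classes that allow displacement, it has one more coordinate, equal to $1$. Note that $\mathbb E\,uu^\top=I$.

The parameter is $\theta=(Z,K)\in\Theta:=\mathrm{Sym}_d\times\mathbb R^{d\times r}$. We give $\Theta$ the Frobenius inner product; its dimension is at most $m^2$. Put $\kappa=\sqrt{E/n}$. Let $\rho_\theta$ be the state whose Wigner sample is
$$(q,\ Zq+Ku+\xi)\ \text{ on the first $d$ modes},\qquad \kappa u^\circ+\omega\ \text{ on the other $n-d$ modes}. \tag{3}$$
Here $q,\xi,\omega$ are standard Gaussian vectors, independent of each other and of $u$. For fixed $u$, (3) describes a pure state by (G3). Averaging over $u$ gives a state with a Gaussian Wigner function, and this state lies in the intended class.

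**Lemma 5.1.** *Suppose $\|\theta\|\le\kappa$. Then $\rho_\theta$ has energy at most $E$. If $\theta'=(Z',K')$ and $|Z_{11}-Z'_{11}|\ge26$, then $D_{\rm tr}(\rho_\theta,\rho_{\theta'})\ge3/4$.*

*Proof.* Four times the energy is $2d+\|\theta\|^2+2(n-d)(\kappa^2+1)\le2n+2n\kappa^2\le4E$.

Let $\hat u$ be $u$ with $u^\circ$ replaced by $\kappa^{-1}$ times the quadratures of the last $n-d$ modes. The observable $O=p_1-(Zq+K\hat u)_1$ is affine in the quadratures, so its law is the corresponding marginal of the Wigner function. Under $\rho_\theta$ it has mean $0$ and variance at most $2$, so $\Pr[|O|\le4]\ge7/8$. Under $\rho_{\theta'}$ it is Gaussian with variance at least $(Z_{11}-Z_{11}')^2$, so $\Pr[|O|\le4]\le8/(26\sqrt{2\pi})\le1/8$. ∎

### 5.2 A normal form for Gaussian measurements

For $k$ copies, bold vectors are stacked over the copies, and bold matrices are block diagonal, as in $\mathbf Z=I_k\otimes Z$.

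A *probe* on $k$ copies is a pair $X,B\in\mathrm{Sym}_{dk}$ with $B\succ I$. Put $D=\mathbf Z-X$. The probe returns the labels $\mathbf u$ together with
$$x=\mathbf q+\eta,\qquad y=D\mathbf q+\mathbf{Ku}+\nu, \tag{4}$$
where $\eta\sim\mathcal N(0,(B-I)^{-1})$ and $\nu\sim\mathcal N(0,B)$ are fresh independent noises.

**Lemma 5.2.** *Every Gaussian measurement on $\rho_\theta^{\otimes k}$ can be simulated, without knowing $\theta$, from one probe on $k$ copies.*

*Proof.* Split the seed noise as $(n_1,n_2)$ according to the two groups of modes in (3), and let $n_2'=n_2+\boldsymbol\omega$. Write $n_1$ as a linear function of $n_2'$ plus an independent vector $n_1'$. The covariance of $n_1'$ is
$$W'=W_{11}-W_{12}(W_{22}+I)^{-1}W_{21}.$$
Add $0\oplus(I-i\Omega)\succeq0$ to $W+i\Omega\succeq0$ and take a Schur complement. This shows that $W'$ is valid.

The simulator knows $\mathbf u$ and can sample $n_2'$ itself. It can also sample noise of covariance $W'-\operatorname{pur}(W')$. So it only needs the Wigner samples of the first $d$ modes plus noise of covariance $\operatorname{pur}(W')$.

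By (G3) this noise is $(\eta,X\eta+\zeta)$, with independent $\eta\sim\mathcal N(0,Y^{-1})$ and $\zeta\sim\mathcal N(0,Y)$. The noisy sample is then $(x,\,Xx+y)$, with $B=I+Y$ and $\nu=\boldsymbol\xi+\zeta$. ∎

In the lower bound a protocol is therefore an adaptive sequence of probes. We will bound its average success under a prior, so we may fix its internal randomness.

For a probe, write $\mathbf q=a+g$ with $a=\mathbb E[\mathbf q\mid x]=(I-B^{-1})x$. Then $g\sim\mathcal N(0,B^{-1})$ is independent of $x$, and $\operatorname{Cov}(a)\preceq I$. The law of $(\mathbf u,x)$ does not depend on $\theta$, and
$$y\mid(\mathbf u,x)\ \sim\ \mathcal N(Da+\mathbf{Ku},\ \Sigma),\qquad\Sigma=B+DB^{-1}D. \tag{5}$$

### 5.3 The sensitivity matrix

The *sensitivity* of a probe at $\theta$ is the average $\Psi\succeq0$ of the $k$ diagonal $d\times d$ blocks of $\Sigma^{-1}$. Equivalently, $\operatorname{tr}(\Psi H)=k^{-1}\operatorname{tr}(\Sigma^{-1}\mathbf H)$ for all $H\in\mathrm{Sym}_d$.

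**Lemma 5.3.** *For any $\Delta\in\Theta$, the outcome laws of a probe at $\theta$ and at $\theta+\Delta$ are within total variation distance $5k\|\Delta\|\sqrt{\operatorname{tr}\Psi}$, where $\Psi$ is the sensitivity at $\theta$.*

*Proof.* Write $\Delta=(H,H')$ and $\tau=k\|\Delta\|\sqrt{\operatorname{tr}\Psi}=\|\Delta\|\sqrt{k\operatorname{tr}\Sigma^{-1}}$. We may assume $\tau\le1$.

We have $\mathbb E\|\mathbf Ha+\mathbf H'\mathbf u\|^2\le k\|\Delta\|^2$. So changing the mean in (5) costs at most $\frac12\mathbb E\|\Sigma^{-1/2}(\mathbf Ha+\mathbf H'\mathbf u)\|\le\tau/2$.

Let $A_1=\Sigma^{-1/2}\mathbf HB^{-1/2}$ and $A_2=\Sigma^{-1/2}DB^{-1/2}$. Then $\|A_1\|_F\le\tau$ and $\|A_2\|\le1$. The new covariance $\Sigma'$ satisfies
$$\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}-I=A_1A_2^\top+A_2A_1^\top+A_1A_1^\top .$$
This has Frobenius norm at most $3\tau$. By (1), changing the covariance costs at most $9\tau/2$. ∎

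Let $\tilde D=B^{-1/2}DB^{-1/2}$, so that $\Sigma^{-1}=B^{-1/2}(I+\tilde D^2)^{-1}B^{-1/2}$. Define the *phase* of the probe as $\phi(Z)=k^{-1}\operatorname{tr}\arctan\tilde D$. Differentiating the trace gives
$$\partial_H\phi=\operatorname{tr}(\Psi H),\qquad|\phi|\le\pi d/2\le2m. \tag{6}$$

We also need the matrix $T=B^{-1}D\Sigma^{-1}=B^{-1/2}\tilde D(I+\tilde D^2)^{-1}B^{-1/2}$. It is symmetric, and
$$I-DT=B\Sigma^{-1},\qquad T^2\preceq TBT=\Sigma^{-1}(\Sigma-B)\Sigma^{-1}\preceq\Sigma^{-1}\preceq I. \tag{7}$$

The rest of this section proves the following estimate.

**Proposition 5.4.** *Let $\theta=\theta_*+RG$, where $\theta_*$ is fixed, $R\ge1$, and $G$ is standard Gaussian in $\Theta$. For any protocol, with probability at least $1-\delta$, every probe that contains one of the first $m+1$ copies satisfies*
$$\operatorname{tr}\Psi\le(2m/\delta)^{Cm^2}R^{-1/2}.$$

The last of these probes may contain arbitrarily many further copies. By padding, we may assume that the protocol uses at least $m+1$ copies. Write $\Psi_i$ and $\phi_i$ for the sensitivity and phase of the probe containing copy $i$.

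### 5.4 Leave-one-out directions

Let $\mathcal Q=(q_i,u_i)_{i\le m}$ collect the hidden positions and the labels of the first $m$ copies. It is independent of $\theta$. Put $\Lambda=1+\|\mathcal Q\|$. Since $\mathcal Q$ has at most $m^2$ coordinates,
$$(\mathbb E\Lambda^p)^{1/p}\le Cm\sqrt p\qquad(p\ge1). \tag{8}$$

For $j\in\{r+1,\dots,r+d\}$, let $M_j$ be the $(m-1)\times m$ matrix with rows
$$(q_i^\top,\,-u_i^\top,\,0)\quad(i<j),\qquad\qquad(q_i^\top,\,0,\,-u_i^\top)\quad(j<i\le m).$$
Let $v_j=(w_j,\alpha_j,\beta_j)\in\mathbb R^d\times\mathbb R^r\times\mathbb R^r$ be its vector of signed maximal minors, with $v_j=1$ if $m=1$. Then $M_jv_j=0$, that is,
$$w_j^\top q_i=\alpha_j^\top u_i\quad(i<j),\qquad\qquad w_j^\top q_i=\beta_j^\top u_i\quad(j<i\le m). \tag{9}$$

**Lemma 5.5.**

1. *The vector $v_j$ and its Jacobian with respect to $(q_1,\dots,q_m)$ have Frobenius norm at most $(2m\Lambda)^{Cm}$.*
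2. *Where $w_j\ne0$, the derivative of $w_j$ with respect to any $q_i$, in a direction orthogonal to $w_j$, is a multiple of $w_j$.*
3. *Almost surely every $w_j$ is nonzero. With probability at least $1-\delta$,*
$$\sum_j\|w_j\|^2w_jw_j^\top\succeq(\delta/2m)^{Cm^2}I_d .$$

*Proof.* For part 1, each entry of $v_j$ or of its Jacobian is zero or a signed minor of $M_j$. It is therefore at most $m!\,\Lambda^m$ in absolute value.

For part 2, such a variation has $\dot M_jv_j=0$, and hence $M_j\dot v_j=0$. Since $v_j\neq0$, the matrix $M_j$ has rank $m-1$. So $\dot v_j$ is a multiple of $v_j$.

For part 3, let $P=\det[w_{r+1},\dots,w_{r+d}]$. This is a polynomial of degree at most $m^2$, with integer coefficients, in the Gaussian coordinates of $\mathcal Q$.

To see that $P\not\equiv0$, take $q_i=0$ for the first $r$ and the last $r$ indices, and give each of these two groups linearly independent labels. Take $q_{r+1},\dots,q_{r+d}$ to be the standard basis. The equations (9) then force $\alpha_j=\beta_j=0$, and the kernel of $M_j$ is the line through $(q_j,0,0)$. So $w_j$ is a nonzero multiple of $q_j$, and $P\ne0$ at this point.

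The coefficient of a top-degree monomial of $P$ is also its coefficient on the corresponding monic Hermite polynomial. Hence $\mathbb EP^2\ge1$. By (2), (8) and Markov's inequality, with probability at least $1-\delta$ we have $|P|\ge(\delta/2m)^{Cm^2}$ and $\Lambda\le(2m/\delta)^C$. By part 1, the least singular value $\sigma$ of $[w_{r+1},\dots,w_{r+d}]$ is then at least $(\delta/2m)^{Cm^2}$. Every column has norm at least $\sigma$, so the sum in part 3 is at least $\sigma^4I$. ∎

In the next two subsections we fix $j$ and drop it from $v,w,\alpha,\beta$.

### 5.5 Probes that start by copy $j$

The following bound plays the role of the averaged single-step Fisher bound of [CGYZ26].

**Lemma 5.6.** *For $i\le j$, we have $\mathbb E[w^\top\Psi_iw]\le(2m)^{Cm}/R$.*

*Proof.* Generate the noises in (4) by applying $(B-I)^{-1/2}$ and $B^{1/2}$ to standard Gaussian vectors drawn in advance. Condition on these vectors and on $\mathcal Q$. This does not change the law of $\theta$.

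The outcomes that precede the probe containing copy $i$ now depend on $\theta$ only through the vectors $Zq_l+Ku_l$ with $l<j$. By (9), these vectors are constant on each line in $\Theta$ with direction $\Delta=(ww^\top,-w\alpha^\top)$. So the protocol chooses the same probe for copy $i$ at every point of such a line.

By (6), the derivative of $\phi_i$ along the line is $w^\top\Psi_iw$. Gaussian integration by parts on each line gives, conditionally,
$$\mathbb E[w^\top\Psi_iw]=R^{-1}\,\mathbb E[\phi_i\langle G,\Delta\rangle]\le2m\|\Delta\|/R\le2m\|v\|^2/R .$$
Now average over $\mathcal Q$, using Lemma 5.5(1) and (8). ∎

### 5.6 All probes in the window

For later probes we move $\theta$ in a direction that the copies after $j$ do not feel. We also move the hidden positions of the copies already measured, so that their recorded outcomes stay plausible.

**Lemma 5.7.** *For $i\le m+1$, we have $\mathbb E[\|w\|^2\,w^\top\Psi_iw]\le(2m)^{Cm}R^{-1/2}$.*

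*Proof.* **Part 1: the posterior.** Let $s$ index the probes that precede the one containing copy $i$. They involve only copies among the first $m$. Condition on their outcomes and on $u_1,\dots,u_m$, and call this data $h$. It fixes these probes, the vectors $a_s$ and $y_s$, and the function $\phi_i(\cdot)$.

By Bayes' rule and (4), the conditional density $f$ of $(\theta,q_1,\dots,q_m)$ satisfies
$$\log f=\text{const}-\frac{\|\theta-\theta_*\|^2}{2R^2}-\frac12\sum_s\big(g_s^\top B_sg_s+\nu_s^\top B_s^{-1}\nu_s\big)-\frac12\sum_{l\text{ not yet probed}}\|q_l\|^2 .$$
Here $g_s=\mathbf q_s-a_s$ and $\nu_s=y_s-D_s\mathbf q_s-\mathbf{Ku}_s$.

**Part 2: the vector field.** Put $c_l=w^\top q_l-\beta^\top u_l$ and $e_l=\|w\|^2c_l\,w$. Define a vector field $\mathcal V$ in the variables $(\theta,q_1,\dots,q_m)$ by
$$\dot Z=\|w\|^2ww^\top,\qquad\dot K=-\|w\|^2w\beta^\top,\qquad\dot{\mathbf q}_s=-T_s\mathbf e_s,$$
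with $\dot q_l=0$ for copies not yet probed. By (6), $\mathcal V\phi_i=\|w\|^2w^\top\Psi_iw$.

We have $\dot Zq_l+\dot Ku_l=e_l$. So (7) gives $\dot\nu_s=-\mathbf e_s+D_sT_s\mathbf e_s=-B_s\Sigma_s^{-1}\mathbf e_s$. Also $B_s\dot g_s=-D_s\Sigma_s^{-1}\mathbf e_s$. The component $\dot\theta$ does not depend on $\theta$, and $T_s$ does not depend on the positions. Therefore
$$\Xi:=\mathcal V\log f+\operatorname{div}\mathcal V=-\frac{\langle G,\dot\theta\rangle}{R}+\sum_s\Big(z_s^\top\Sigma_s^{-1/2}\mathbf e_s-\operatorname{tr}(T_sJ_s)\Big), \tag{10}$$
where $z_s=\Sigma_s^{-1/2}(D_sg_s+\nu_s)$ and $J_s=\partial\mathbf e_s/\partial\mathbf q_s$.

The density $f$ is smooth with Gaussian decay. The field $\mathcal V$ is smooth, and $\mathcal V$, $\mathcal V\phi_i$ and $\Xi$ grow at most polynomially. Integration by parts thus gives $\mathbb E[\mathcal V\phi_i\mid h]=-\mathbb E[\phi_i\,\Xi\mid h]$. Averaging over $h$,
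$$\mathbb E\big[\|w\|^2w^\top\Psi_iw\big]\le2m\,\mathbb E|\Xi| . \tag{11}$$

**Part 3: the contribution of one probe.** If probe $s$ starts after copy $j$, then $\mathbf e_s$ vanishes identically by (9). Such a probe contributes nothing to (10).

Otherwise let $i_s\le j$ be its first copy and $k_s\le m$ its number of copies, and set
$$\sigma_s^2=\big\|\Sigma_s^{-1/2}(I_{k_s}\otimes w)\big\|_F^2=k_s\,w^\top\Psi_{i_s}w .$$
Since $\mathbf e_s=\|w\|^2(I_{k_s}\otimes w)\mathbf c_s$, Lemma 5.5(1) gives $\|\Sigma_s^{-1/2}\mathbf e_s\|\le(2m\Lambda)^{Cm}\sigma_s$.

For the trace term, let $\Pi=I_{k_s}\otimes ww^\top/\|w\|^2$. Each $e_l$ is a scalar multiple of $w$, so Lemma 5.5(2) gives $(I-\Pi)J_s(I-\Pi)=0$. Hence $J_s=\Pi J_s+(I-\Pi)J_s\Pi$. Using the symmetry of $T_s$ and then (7),
$$|\operatorname{tr}(T_sJ_s)|\le2\|T_s\Pi\|_F\|J_s\|_F\le\frac{2\sigma_s}{\|w\|}\|J_s\|_F .$$
By the product rule and Lemma 5.5(1), $\|J_s\|_F\le\|w\|^2(2m\Lambda)^{Cm}$. So this term is also at most $(2m\Lambda)^{Cm}\sigma_s$.

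**Part 4: averaging.** We have shown that
$$|\Xi|\le(2m\Lambda)^{Cm}\Big(\frac{\|G\|}R+\sum_{s:\,i_s\le j}(1+\|z_s\|)\,\sigma_s\Big).$$
Index the sum by the first copy $l\le j$, and set $z$ and $\sigma$ to zero when none of the probes $s$ starts at $l$. Whether one does is determined before that probe is performed. Given $\theta$ and the earlier outcomes, its vector $z_s$ is standard Gaussian of dimension at most $m^2$, by (5). Lemma 5.6 gives $\mathbb E\sigma_s^2\le(2m)^{Cm}/R$ for each of the at most $m$ terms.

Hölder's inequality with exponents $(4,4,2)$ and (8) now give $\mathbb E|\Xi|\le(2m)^{Cm}R^{-1/2}$. The lemma follows from (11). ∎

*Proof of Proposition 5.4.* Sum Lemma 5.7 over $i$ and $j$ and apply Markov's inequality. With probability at least $1-\delta/2$,
$$\sum_{i\le m+1}\operatorname{tr}\Big(\Psi_i\sum_j\|w_j\|^2w_jw_j^\top\Big)\le(2m)^{Cm}R^{-1/2}/\delta .$$
Since $\Psi_i\succeq0$, Lemma 5.5(3) with failure probability $\delta/2$ completes the proof. ∎

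## 6 Lower bounds for Gaussian measurements

### 6.1 The energy-dependent bound

*Proof of Theorem 1.1.* **Part 1: the prior.** Let $b=C_1m^3$ for a sufficiently large absolute constant $C_1$. Define
$$R_0=e^b,\qquad R_t=(e^{bt}R_{t-1})^4 .$$
Then $4^{-t}\ln R_t=b+4b\sum_{i\le t}i\,4^{-i}\le3b$.

Let $L$ be the largest integer with $12b\cdot4^L\le\ln E$. Since $m+1=2\gamma$ and $m\le4n$,
$$(m+1)L\ge\gamma\log_2\log_2E-Cn\log(2n).$$
If $L\le0$ there is nothing to prove. So let $L\ge1$, and suppose that some protocol succeeds with at most $(m+1)L$ copies.

Draw independent standard Gaussians $G_0,\dots,G_L\in\Theta$ and set
$$\theta_t=\sum_{i=t}^LR_iG_i,\qquad\theta_{L+1}=0 .$$
The unknown state is $\rho_{\theta_0}$. We have $R_L^2\le\sqrt E$ and $E\ge e^{48b}$. By Markov's inequality,
$$\Pr[\|\theta_0\|>\kappa]\le2m^2R_L^2\,n/E\le2m^3/\sqrt E\le0.1 .$$
Let $\mathcal S$ be the event that $\|\theta_0\|\le\kappa$ and the output is within trace distance $1/3$ of $\rho_{\theta_0}$. By Lemma 5.1 the energy promise holds when $\|\theta_0\|\le\kappa$. Hence $\Pr[\mathcal S]\ge0.9\cdot\frac23=0.6$.

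**Part 2: an ideal experiment.** Divide the copies into consecutive windows of $m+1$ copies, numbered $L,L-1,\dots,1$ in order of use. Assign each probe to the window containing its first copy. The probes assigned to window $t$ use at most $(m+1)t$ copies in total, because no more remain.

In the *real* experiment every probe is answered using $\theta_0$. In the *ideal* experiment, probes assigned to window $t$ are answered using $\theta_t$.

The ideal experiment never uses $G_0$. By Lemma 5.1, the parameters of norm at most $\kappa$ for which a given output is correct have $Z_{11}$ in an interval of length at most $26$. Given $G_1,\dots,G_L$ and the ideal output, the entry $Z_{11}$ of $\theta_0$ is Gaussian with variance $R_0^2$. So in the ideal experiment $\Pr[\mathcal S]\le26/R_0\le0.1$.

**Part 3: the experiments are close.** Let $\delta_t=2^{-t}/20$. In the ideal experiment, condition on $G_{t+1},\dots,G_L$ and on the outcomes of probes assigned to earlier windows. Then $\theta_t=\theta_{t+1}+R_tG_t$, and $G_t$ is still standard Gaussian. Every probe assigned to window $t$ starts within the first $m+1$ unused copies. By Proposition 5.4, except with probability $\delta_t$, the sensitivities of all these probes at $\theta_t$ satisfy
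$$\operatorname{tr}\Psi\le A_tR_t^{-1/2},\qquad A_t=(2m/\delta_t)^{Cm^2}\le e^{Cm^3t}. \tag{12}$$

Run both experiments with the same $G_0,\dots,G_L$. As long as their histories agree, couple the next outcomes maximally.

Suppose the first disagreement occurs at a probe assigned to window $t$. Then either the ideal run violates (12), or the coupling fails at a probe that satisfies (12). We have $\mathbb E\|\theta_0-\theta_t\|\le m\sqrt t\,R_{t-1}$. By Lemma 5.3, the probability of a first disagreement in window $t$ is therefore at most
$$\delta_t+5(m+1)t\cdot m\sqrt t\,R_{t-1}\cdot A_t^{1/2}R_t^{-1/4}=\delta_t+5m(m+1)\,t^{3/2}A_t^{1/2}e^{-bt}\le2\delta_t ,$$
provided $C_1$ is large enough.

Summing over $t$, the two runs agree with probability at least $0.9$. But $\mathcal S$ has probability at least $0.6$ in one and at most $0.1$ in the other, which is a contradiction. ∎

### 6.2 The accuracy-dependent bound

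The rate $n^2/\epsilon^2$ is known to be necessary for pure states [CFG+26]. For completeness we give the standard Fano argument in our setting, with the energy constraint.

**Lemma 6.1.** *For $E\ge4n$ and $\epsilon\le1/10$, learning centered pure states with Gaussian measurements requires $\Omega(n^2/\epsilon^2)$ copies.*

*Proof.* Use the states $\rho_Z$ of (3) with $(d,r)=(n,0)$, and let $p=n(n+1)/2$. By a volume argument, the Frobenius ball of radius $28\epsilon$ in $\mathrm{Sym}_n$ contains $4^p$ points at pairwise distance at least $7\epsilon$. The corresponding states have energy at most $4n$.

By (G4), the fidelity of $\rho_Z$ and $\rho_{Z'}$ is $\det(I+(Z-Z')^2/4)^{-1/2}$. Trace distance at most $2\epsilon$ would imply
$$1+\|Z-Z'\|_F^2/4\le(1-4\epsilon^2)^{-2}\le1+9\epsilon^2,$$
and so $\|Z-Z'\|_F\le6\epsilon$. A successful learner therefore identifies the point.

The Wigner functions have pairwise KL divergence $\frac12\|Z-Z'\|_F^2=O(\epsilon^2)$. An $N$-copy protocol can be simulated from $N$ Wigner samples. Fano's inequality gives $CN\epsilon^2\ge\frac23p\ln4-\ln2\ge\frac13p\ln2$. ∎

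*Proof of Corollary 1.3.* The upper bound is Theorem 1.2, proved below. Lemma 6.1 and Theorem 4.1(3) give $N_{\mathcal C}=\Omega(\chi/\epsilon^2)$. In particular $n\log(2n)=O(N_{\mathcal C})$, so Theorem 1.1 gives $n\log\log E=O(N_{\mathcal C})$. ∎

## 7 Matching upper bounds with single-copy measurements

Both protocols reduce the squeezing to a level that depends only on $n$, and then call Theorem 4.1. We number the steps backwards and give step $t$ failure probability $\delta_t=2^{-t}/20$. A smaller failure probability is paid for in accuracy, not in copies, and the later steps shrink that loss. This is what removes the $\log\log\log E$ term.

### 7.1 General states

We use the unsqueezing step of [BMEM25], regularized so that it works with only $2n-1$ centered samples.

**Lemma 7.1.** *Let $V$ be valid, and let $W$ be pure with $W\preceq\lambda V$ for some $\lambda\ge1$. Let $y_1,\dots,y_{2n-1}\sim\mathcal N(0,V+W)$ be independent, and set $W'=\operatorname{pur}(W+\sum_iy_iy_i^\top)$. With probability at least $1-\delta$,*
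$$W'\preceq(2n/\delta)^C\sqrt\lambda\;V .$$

*Proof.* After a symplectic change of coordinates we may take $W=I$. Let $U=V+I$, $g_i=U^{-1/2}y_i$ and $\hat V=I+\sum_iy_iy_i^\top$. Then
$$U^{-1/2}\hat VU^{-1/2}=U^{-1}+\sum_ig_ig_i^\top .$$
Thus $\hat V\preceq c_+U$ with $c_+=1+\sum_i\|g_i\|^2$. If $V\succeq I$, this already gives $W'\preceq\hat V\preceq2c_+V$.

Otherwise $V$ has a unit eigenvector $e$ with eigenvalue below $1$, so $U^{-1}\succeq\frac12ee^\top$. Let $F=[e,g_1,\dots,g_{2n-1}]$ and $c_-=2\|F^{-1}\|^2$. Then $\hat V\succeq U/c_-\succeq V/c_-$, and (G1) gives $\Omega\hat V^{-1}\Omega^\top\preceq c_-V$. We also have $\hat V\preceq2c_+\lambda V$. By (G2),
$$W'\preceq\sqrt{2c_+c_-\lambda}\;V .$$

It remains to bound $c_\pm$. In an orthonormal basis starting with $e$,
$$F=\begin{pmatrix}1&h^\top\\0&F'\end{pmatrix},$$
where $h$ and the square matrix $F'$ are standard Gaussian. So $\|F^{-1}\|\le1+(1+\|h\|)\|F'^{-1}\|$. The norm of each row of $F'^{-1}$ is the reciprocal of the distance from one column of $F'$ to the span of the others. That distance is distributed as $|\mathcal N(0,1)|$. A union bound and Markov's inequality give $c_\pm\le(2n/\delta)^C$ with probability at least $1-\delta$. ∎

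*Proof of Theorem 1.2 without a purity promise.* For a centered state, the samples in Lemma 7.1 come from measuring $2n-1$ copies with seed $W$. In general, measure $2n$ copies and take $2n-1$ orthonormal linear combinations of the outcomes, each with coefficients summing to zero. In both cases a step costs $\gamma$ copies.

By (G1) we may start with $W=I$ and $\lambda=4E$. Run steps $t=L,\dots,1$, where $L=\lceil\log_2\log_2(4E)\rceil\le\log_2\log_2E+2$. With probability at least $0.95$, the final seed $W=SS^\top$ satisfies $W\preceq\lambda_0V$, where
$$\log_2\lambda_0\le2^{-L}\log_2(4E)+C\sum_{t\ge1}2^{1-t}\log_2(2n/\delta_t)=O(\log2n).$$
After the Gaussian unitary for $S^{-1}$, the inverse covariance has norm at most $\lambda_0$. Theorem 4.1(1) finishes with $O(n^3/\epsilon^2)$ copies. The total failure probability is at most $0.15$. ∎

### 7.2 Pure states

Write the state as in (G3). Let $r=0$ for centered states and $r=1$ otherwise, and put $\ell=n+2r+1=2\gamma$. Call the state *normalized* if $\frac12I\preceq A\preceq4I$ and $\|\bar q\|\le1$.

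The step below assumes a normalized state and a known bound $\|Z\|\le R$ with $R\ge1$. Like the bounded-adaptivity protocol of [CGYZ26], it matches the squeezing of the seed to the current uncertainty. Here the uncertainty depends on the direction and changes after each copy. Write $(x_t,y_t)$ for the position and momentum outcomes on copy $t$, and put $\tilde x_t=x_t-rx_1$ and $\tilde y_t=y_t-ry_1$.

**Algorithm 1 (two square roots from $\ell$ copies).** For $t=1,\dots,\ell$:

1. Let $\Pi_t$ be the orthogonal projector onto $\operatorname{span}\{\tilde x_s:s<t\}$. Set $Y_t=R^{1/2}\Pi_t+R(I-\Pi_t)$.
2. Let $X_t$ minimize $\max_{s<t}\|\tilde y_s-X\tilde x_s\|$ over symmetric $X$ with $\|X\|\le R$. Take $X_1=0$.
3. Measure one copy with the pure seed whose noise is $(\eta_t,\ X_t\eta_t+\zeta_t)$, where $\eta_t\sim\mathcal N(0,Y_t^{-1})$ and $\zeta_t\sim\mathcal N(0,Y_t)$ are independent.

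Finally, choose a symmetric $\hat Z$ and a vector $\hat p_0$ minimizing $\max_t\|\Pi_t(y_t-\hat Zx_t-\hat p_0)\|$, with $\hat p_0=0$ if $r=0$. Output $\hat Z$.

**Lemma 7.2.** *With probability at least $1-\delta$, we have $\|\hat Z-Z\|\le(2n/\delta)^{Cn^2}R^{1/4}$.*

*Proof.* **Part 1: a good event.** For $1\le i\le n$ let $f_i=\tilde x_{i+r}$ and $z_i=x_{i+r+1}-rx_\ell$. For $0\le i\le n$ let
$$F_i=[f_1,\dots,f_i,z_{i+1},\dots,z_n].$$
Column operations of determinant $\pm1$ turn the columns of $F_i$ into $x_t-rx_{t-1}$, for $n$ increasing values of $t$. Given the past, $x_t$ is Gaussian with mean $\bar q$ and covariance $A^{-1}+Y_t^{-1}$, which lies between $I/4$ and $3I$. So each of these columns is within distance $\tau$ of the span of the previous ones with probability at most $2\tau$. With probability at least $1-\delta/2$, it follows that $|\det F_i|\ge(\delta/2n)^{Cn}$ for every $i$.

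By Markov's inequality, with probability at least $1-\delta/2$ all the vectors $x_t$, $\xi_t$, $Y_t^{1/2}\eta_t$ and $Y_t^{-1/2}\zeta_t$ have norm at most $(2n/\delta)^C$. Assume both events. Then these norms, and all $\|F_i\|$ and $\|F_i^{-1}\|$, are at most $\Gamma=(2n/\delta)^{Cn}$. We may take $\Gamma\ge4n$.

**Part 2: one square root in every direction.** The outcomes satisfy
$$y_t=Zx_t+p_0+\nu_t,\qquad\nu_t=(X_t-Z)\eta_t+\xi_t+\zeta_t .$$
Let $\bar\nu_t=\max_{s\le t}\|\nu_s\|$ and $\bar\nu_0=0$. The matrix $Z$ is feasible in step 2, with value at most $2\bar\nu_{t-1}$. Hence $\|(X_t-Z)\tilde x_s\|\le4\bar\nu_{t-1}$ for $s<t$. The range of $\Pi_t$ is spanned by those columns of $F_n$ that are among these $\tilde x_s$. Therefore
$$\|(X_t-Z)\Pi_t\|\le4\sqrt n\,\Gamma\bar\nu_{t-1}\le\Gamma^2\bar\nu_{t-1}. \tag{13}$$

We also have $\|X_t-Z\|\le2R$, and
$$\|\eta_t\|\le\Gamma R^{-1/4},\quad\|(I-\Pi_t)\eta_t\|\le\Gamma R^{-1/2},\quad\|\zeta_t\|\le\Gamma R^{1/2},\quad\|\Pi_t\zeta_t\|\le\Gamma R^{1/4}.$$
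Splitting $\eta_t$ along $\Pi_t$ gives $\|\nu_t\|\le\Gamma^3\bar\nu_{t-1}+4\Gamma R^{1/2}$. By induction, $\bar\nu_\ell\le\Gamma^{Cn}R^{1/2}$.

**Part 3: two square roots in the directions already seen.** Since $X_t-Z$ is symmetric, (13) also bounds $\|\Pi_t(X_t-Z)\|$. Thus
$$\|\Pi_t\nu_t\|\le\Gamma^3\bar\nu_\ell R^{-1/4}+2\Gamma R^{1/4}=:\nu_*,\qquad\nu_*\le\Gamma^{Cn}R^{1/4}.$$

**Part 4: decoding.** Let $H=\hat Z-Z$ and $h=\hat p_0-p_0$. By minimality, $\|\Pi_t(Hx_t+h)\|\le2\nu_*$ for all $t$. We have $\Pi_\ell=I$, and $h=0$ when $r=0$. In either case $\|\Pi_{i+r+1}Hz_i\|\le4\nu_*$.

The range of $\Pi_{i+r+1}$ contains $f_1,\dots,f_i$. So the first $i$ entries of $F_i^\top Hz_i$ are at most $4\Gamma\nu_*$ in absolute value. By symmetry of $H$, the other entries are $z_i^\top Hz_{i'}$ with $i'>i$. Hence
$$\|Hz_i\|\le\Gamma^3\max\Big\{4\nu_*,\ \max_{i'>i}\|Hz_{i'}\|\Big\}.$$
Downward induction on $i$ gives $\|Hz_i\|\le\Gamma^{Cn}\nu_*$ for all $i$. The $z_i$ are the columns of $F_0$, so $\|H\|\le\Gamma^{Cn}R^{1/4}$. ∎

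*Proof of Theorem 1.2 for pure states.* We first normalize the state by measuring positions, a preliminary step also used in [Rub26]. Use the seed $\operatorname{diag}(I/(4E),\,4E\,I)$. The position outcome has mean $\bar q$, and by (G1) its covariance lies between $A^{-1}$ and $2A^{-1}$. By standard Gaussian concentration, $O(n)$ copies give, with probability $0.95$, estimates $\hat S$ and $\hat q$ such that
$$\tfrac12A^{-1}\preceq\hat S\preceq4A^{-1},\qquad\|\hat S^{-1/2}(\hat q-\bar q)\|\le1 .$$
For centered states take $\hat q=0$.

Apply the Gaussian unitary $(q,p)\mapsto(\hat S^{-1/2}(q-\hat q),\ \hat S^{1/2}p)$ to all later copies. The new state is normalized. Its parameter $Z$ satisfies $\|Z\|_F^2/4\le\mathbb E\|p\|^2\le\|\hat S\|\cdot4E\le64E^2$, so $\|Z\|\le16E$.

Let $L=\lceil\log_4\log_2(16E)\rceil$ and $R_L=16E$. For $t=L,\dots,1$, run Algorithm 1 with $R=R_t$, and then apply the shear $(q,p)\mapsto(q,\,p-\hat Zq)$ to all later copies. The shear replaces $Z$ by $Z-\hat Z$ and preserves $A$, $\bar q$ and $p_0$. Following Lemma 7.2, set $R_{t-1}=(2n/\delta_t)^{Cn^2}R_t^{1/4}$. With probability at least $0.95$ all these bounds hold, and
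$$\log_2R_0\le4^{-L}\log_2(16E)+Cn^2\sum_{t\ge1}4^{1-t}\log_2(2n/\delta_t)=O(n^3).$$

These steps use $\ell L\le\gamma\log_2\log_2E+O(n)$ copies. The final state is pure with $\|V\|\le CR_0^2$, so Theorem 4.1(2) learns it from $O(n^2/\epsilon^2)$ more copies. Undoing the known unitaries gives the estimate. The total failure probability is at most $0.2$. ∎
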